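\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ga}{\mathbf G_{\mathrm a}}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Normality of conjugacy class closures in non-simply connected groups}
\author{Claude}
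\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the normal locus of the closure of every conjugacy class in a semisimple group of type $A$ in characteristic $p>0$, for all isogeny types. In particular, a unipotent class in $\SL_n/\mu_d$ has normal closure if and only if the $p$-part of $d$ divides the size of each Jordan block, or all Jordan blocks have the same size and this size is a power of $p$.

For the other Dynkin types we prove a necessary condition for normality in terms of the Levi subgroups that meet the class.
\end{abstract}

\maketitle

\section{Introduction}

Closures of conjugacy classes in a reductive group $G$ are among the basic singular varieties of representation theory. Their normality decides whether every regular function on a class extends to its closure, and hence whether the coordinate ring of the closure can be computed from a resolution of singularities.

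For $\GL_n$, and hence for $\SL_n$, all class closures are normal. This is due to Kraft--Procesi \cite{KP} in characteristic zero and to Donkin \cite{Do} in characteristic $p>0$. Mehta--van der Kallen \cite{MvdK} give a second proof by Frobenius splitting. Thomsen \cite{Th} and Xiao--Shu \cite{XS} obtain results for nilpotent orbits of other groups in good characteristic. As long as $p\nmid\#\pi_1(G^{\der})$, closures of unipotent classes do not change when one passes to the simply connected cover.

Less is known when $p\mid\#\pi_1(G^{\der})$, already for $G=\PGL_n$ with $p\mid n$. In this situation Witte \cite{Wi} studies the separability of nilpotent orbits, and Mathers \cite{Ma} proves that the dual nilpotent cone of $\PGL_n$ is normal. Sobaje \cite{So} and Cotner \cite{Co} compare the full unipotent and nilpotent varieties, that is, the closures of the regular classes. To our knowledge it has remained open which of the other class closures are normal. For Schubert varieties in affine Grassmannians, Haines--Louren\c{c}o--Richarz \cite{HLR} discovered that normality can fail in these characteristics, and Bieker--Richarz \cite{BR} classify the normal ones.

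In this article we settle the problem for all conjugacy classes in all groups of type $A$, and we compute the normal locus of each closure. For the other types we prove a necessary condition, but not a classification.

\subsection{Results}
Let $k$ be an algebraically closed field of characteristic $p>0$. Orbit closures carry the reduced scheme structure, and $1$ counts as a power of $p$. For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\dots)$ and $j\ge0$ we put
\[
\ell_j(\lambda)=\sum_{i>j}\lambda_i .
\]
For partitions of the same integer, $\nu\le\lambda$ in the dominance order means that $\ell_j(\nu)\ge\ell_j(\lambda)$ for all $j$.

Fix a divisor $d$ of $n$, and let $\pi\colon\SL_n\to G=\SL_n/\mu_d$ be the quotient map. For $g\in\SL_n(k)$ let $X_g\subset\SL_n$ be the closure of the class of $g$. Then $Y_g=\pi(X_g)$ is the closure of the class of $\pi(g)$. Let $\lambda^a(g)$ be the partition formed by the sizes of the Jordan blocks of $g$ with eigenvalue $a$. An element $h$ lies in $X_g$ if and only if it has the same characteristic polynomial as $g$ and $\lambda^a(h)\le\lambda^a(g)$ for all $a$. We write $q(g)$ for the largest power of $p$ that divides the sizes of all Jordan blocks of $g$.

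\subsubsection{A normality criterion}
Let $q$ be a power of $p$ that divides every part of $\lambda$, and let $\nu\le\lambda$. We call the pair $(\lambda,\nu)$ \emph{$q$-tight} if there is an integer $j\ge0$ with
\begin{equation}\label{eq:tight}
pq\nmid\ell_j(\lambda)\qquad\text{and}\qquad \ell_j(\nu)<\ell_j(\lambda)+q .
\end{equation}

\begin{theorem}[cf.\ Theorem \ref{thm:main}]\label{thm:A}
Let $g\in\SL_n(k)$, $q=q(g)$ and $h\in X_g(k)$. Then $Y_g$ is normal at $\pi(h)$ if and only if both of the following hold:
\begin{enumerate}
\item If $\zeta\in\mu_d(k)$ and $\zeta h\in X_g$, then $\zeta g$ is conjugate to $g$.
\item Either $pq\nmid d$, or $(\lambda^a(g),\lambda^a(h))$ is $q$-tight for some eigenvalue $a$ of $g$.
\end{enumerate}
\end{theorem}

The first condition says that $Y_g$ has only one branch at $\pi(h)$, and it always holds for unipotent $g$. The second condition has no counterpart in characteristic zero. Theorem \ref{thm:main} covers groups with several simple factors, and Proposition \ref{prop:lie} covers adjoint orbits in $\mathfrak{pgl}_n$.

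\subsubsection{Classification of normal class closures}
For unipotent classes the criterion gives the following list. The list for arbitrary classes is in Theorem \ref{thm:class}.

\begin{theorem}[cf.\ Section \ref{sec:class}]\label{thm:B}
Let $Y\subset\SL_n/\mu_d$ be the closure of the unipotent class of Jordan type $\lambda$. Then $Y$ is normal if and only if
\begin{itemize}
\item the largest power of $p$ dividing $d$ divides every part of $\lambda$, or
\item $\lambda=(q,\dots,q)$ for a power $q$ of $p$.
\end{itemize}
In these cases $Y$ is Cohen--Macaulay and Frobenius split. In all other cases $Y$ is not Cohen--Macaulay, not weakly normal and not Frobenius split.
\end{theorem}

For example, exactly $r+1$ unipotent classes of $\PGL_{p^r}$ have normal closure.

The list differs from the one for Schubert varieties. Lusztig \cite{Lu} identifies each unipotent class closure of $\SL_n$ with an open subset of a Schubert variety. If $p\mid d$, the image of this Schubert variety in the affine Grassmannian of $\SL_n/\mu_d$ is non-normal for every $\lambda\ne(1,\dots,1)$, see \cite{HLR,BR}.

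\subsubsection{Other Dynkin types}
By a Levi subgroup we mean a Levi factor of a parabolic subgroup.

\begin{theorem}[cf.\ Section \ref{sec:other}]\label{thm:C}
Let $G$ be semisimple and almost simple with $p\mid\#\pi_1(G)$. Let $Y\subset G$ be the closure of the class of a unipotent element $u\ne1$. If $G$ is of type $C_n$ with $n\ge3$ odd, assume that $Y$ contains the long root elements. If $u$ lies in a Levi subgroup $L$ with
\[
p\nmid\#\pi_1(L^{\der}),
\]
then $Y$ is not normal, and not even weakly normal, at the identity.
\end{theorem}

\subsection{Proof strategy}
In Section \ref{sec:quot} we compare an orbit closure $X$ with its image $Y$ modulo a central subgroup scheme $Z$. The idea that normality fails when $\Lie(Z)$ meets a tangent space is taken from \cite{HLR}. For Schubert varieties the comparison map is birational. For conjugacy classes it need not be, since an infinitesimal subgroup $Z_X\subset Z$ can stabilize $X$. The normalization of $Y$ is then $X/Z_X$, and the tangent spaces of $X$ no longer decide normality. Instead we need to know whether $X$ has contact of order greater than $q$ with a line in the direction of the scalar matrices.

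We answer this in Section \ref{sec:scalar}, after some preparation in Section \ref{sec:matrices}. The upper bound for the order of contact comes from a single minor of the characteristic matrix. For the lower bound we construct points over $k[c]/(c^{q+1})$. Intersections of nilpotent orbit closures are reduced by \cite{MvdK}, which reduces the construction to partitions of a simple shape, see Appendix \ref{app}. For these we lift the point to a ring without $\Z$-torsion, where Weyman's equations \cite{We} from characteristic zero apply.

Theorems \ref{thm:A} and \ref{thm:B} are deduced in Sections \ref{sec:crit} and \ref{sec:class}. The proof of Theorem \ref{thm:C} in Section \ref{sec:other} uses only Section \ref{sec:quot}.

\section{Orbit closures and central quotients}\label{sec:quot}

Let $Z$ be a commutative affine group scheme of finite type over $k$, and let $\pi\colon E\to B$ be a $Z$-torsor of affine $k$-schemes of finite type. Let $H$ be a smooth connected affine group acting on $E$, with action commuting with that of $Z$. Fix $x_0\in E(k)$, and let $X$ be the closure of its $H$-orbit. We assume that $X\to B$ is finite, and we denote its reduced image by $Y$.

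We use this in two situations, in both of which $H$ acts by conjugation. In the first, $E=H$ is a semisimple group and $Z$ is a central subgroup scheme. In the second, $H=\GL_n$, the scheme $E=\Mat_n$ is the space of $n\times n$ matrices, $Z=\Ga$ acts by adding scalar matrices, and $B=\mathfrak{pgl}_n$. In the second case $X\to B$ is finite because $\det$ is constant on $X$ and $\det(y+c)$ is monic in the scalar $c$.

\subsection{Transporters}
For $x\in X(k)$ let $Z_{X,x}\subset Z$ be the preimage of $X$ under $z\mapsto zx$. Since $\pi$ is a torsor, this map identifies $Z_{X,x}$ with the scheme-theoretic fiber of $X\to Y$ over $\pi(x)$. In particular $Z_{X,x}$ is finite. We put $Z_X=Z_{X,x_0}$.

\begin{lemma}\label{lem:stab}
Let $R$ be a $k$-algebra and $z\in Z(R)$. Then $z\in Z_X(R)$ if and only if $zX_R\subset X_R$. Consequently $Z_X$ is a finite subgroup scheme of $Z$, and each $Z_{X,x}$ contains $Z_X$ and is stable under translation by $Z_X$.
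\end{lemma}

\begin{proof}
Suppose that $zx_0\in X(R)$. Then the map $H_R\to E_R$, $h\mapsto zhx_0=hzx_0$, factors through $X_R$. The orbit map of $x_0$ gives an injection $k[X]\to k[H]$, which stays injective after tensoring with $R$. Hence $zX_R\subset X_R$. The converse is clear.

It follows that $Z_X$ is a finite closed submonoid of $Z$. The endomorphism $(z,z')\mapsto(z,zz')$ of the finite scheme $Z_X\times Z_X$ is a closed immersion, hence an isomorphism. So $Z_X$ is a subgroup. The assertions on $Z_{X,x}$ follow because $Z_X$ preserves $X$.
\end{proof}

\subsection{The normalization}
We use the following consequence of Nakayama's lemma. A finite dominant morphism of varieties is an isomorphism over a neighborhood of a closed point if and only if the fiber over that point has length one.

\begin{proposition}\label{prop:quot}
Assume that $X$ is normal. Then $X/Z_X\to Y$ is the normalization of $Y$. For $x\in X(k)$, the variety $Y$ is normal at $\pi(x)$ if and only if $Z_{X,x}=Z_X$.
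\end{proposition}

\begin{proof}
The finite group scheme $Z_X$ acts freely on the affine variety $X$. So $X\to X/Z_X$ is finite and faithfully flat of degree $\#Z_X$, and $X/Z_X$ is normal. The induced map $X/Z_X\to Y$ is finite and dominant, and its fiber over $\pi(x)$ has length $\operatorname{length}(Z_{X,x})/\#Z_X$. It is therefore an isomorphism near $\pi(x)$ exactly when $Z_{X,x}=Z_X$. This holds for $x=x_0$, so the map is birational. Both claims follow.
\end{proof}

\section{Conjugacy classes of matrices}\label{sec:matrices}

\subsection{Nilpotent orbits}
For a partition $\lambda$ of $n$, let $x_\lambda\in\Mat_n(\Z)$ be the nilpotent Jordan matrix of type $\lambda$. For a field $K$ let $N_{\lambda,K}\subset\Mat_{n,K}$ be the closure of its orbit, and put $N_\lambda=N_{\lambda,k}$. This is a cone, and it contains $x_\nu$ if and only if $\nu\le\lambda$.

\begin{theorem}[\cite{KP,Do,MvdK}]\label{thm:known}
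For every algebraically closed field $K$, the variety $N_{\lambda,K}$ is normal and Cohen--Macaulay. Over $k$, the nilpotent cone has a Frobenius splitting that is compatible with all the $N_\lambda$.
\end{theorem}

In particular, scheme-theoretic intersections of the varieties $N_\lambda$ are reduced \cite[Proposition 1.2.1]{BK}.

\subsection{Equations and integral models}
Let $\mathcal T_\lambda\subset\Mat_{n,\Z}$ be the closed subscheme whose $R$-points are the matrices $x$ with the following property: for $0\le j<n$, every minor of size $n-j$ of $t-x\in\Mat_n(R[t])$ is divisible by $t^{\ell_j(\lambda)}$. It is stable under conjugation. These equations go back to Tanisaki \cite{Ta}.

\begin{theorem}[{\cite[Theorem 4.6]{We}, cf.\ \cite[Section 3]{KMWY}}]\label{thm:weyman}
One has $\mathcal T_\lambda\otimes\Q=N_{\lambda,\Q}$ as schemes.
\end{theorem}

Let $f=(f_1,\dots,f_n)$ be a tuple of monic polynomials in $R[t]$ whose degrees add up to $n$, where $f_i=1$ is allowed. We denote by $x_f\in\Mat_n(R)$ the direct sum of their companion matrices. For $S\subset\{1,\dots,n\}$ we put $f_S=\prod_{i\notin S}f_i$.

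\begin{lemma}\label{lem:companion}
One has $x_f\in\mathcal T_\lambda(R)$ if and only if $t^{\ell_{|S|}(\lambda)}$ divides $f_S$ for every $S$.
\end{lemma}

\begin{proof}
The matrices $t-x_f$ and $\operatorname{diag}(f_1,\dots,f_n)$ both present the $R[t]$-module $\bigoplus_iR[t]/(f_i)$. Their minors of size $n-j$ therefore generate the same Fitting ideal.
\end{proof}

In particular $x_\lambda\in\mathcal T_\lambda(\Z)$, and so $N_\lambda\subset\mathcal T_\lambda\otimes k$. This inclusion is all that we need to know about the equations in characteristic $p$. Let $\mathcal N_\lambda\subset\Mat_{n,\Z}$ be the schematic closure of $N_{\lambda,\Q}$. The next lemma is a well-known consequence of normality.

\begin{lemma}\label{lem:flat}
One has $\mathcal N_\lambda\otimes k=N_\lambda$ as schemes.
\end{lemma}

\begin{proof}
The scheme $\mathcal N_\lambda$ is a $\Z$-flat cone. It is stable under conjugation and contains $x_\lambda$, so $N_\lambda\subset\mathcal N_\lambda\otimes k$. It suffices to show that
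\[
\dim_k k[N_\lambda]_i\ge\dim_\Q\Q[N_{\lambda,\Q}]_i\qquad\text{for all }i\ge0 .
\]
Let $P\subset\GL_{n,\Z}$ be the stabilizer of the flag formed by the kernels of the powers of $x_\lambda$. Let $\mathfrak u$ be the Lie algebra of its unipotent radical. Over an algebraically closed field $K$, the map $\GL_n\times^P\mathfrak u\to\Mat_n$ is proper with image $N_{\lambda,K}$. It is birational onto this image, since the flag of kernels gives an inverse over the open orbit. By normality, $K[N_{\lambda,K}]_i$ is the space of sections over $(\GL_n/P)_K$ of the vector bundle associated with $\operatorname{Sym}^i(\mathfrak u^\vee)$. This bundle is defined over $\Z$, and the inequality follows by semicontinuity.
\end{proof}

\subsection{Arbitrary classes}
We use the notation $X_g$, $\lambda^a(g)$ and $q(g)$ for all $g\in\Mat_n(k)$. Note that the classes of $g$ under $\SL_n$ and under $\GL_n$ agree. Let $n_a$ be the multiplicity of the eigenvalue $a$, and let $L=\prod_a\GL_{n_a}$. Consider the variety of block diagonal matrices
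\[
F_g=\prod_a\,(a+N_{\lambda^a(g)}).
\]

\begin{lemma}\label{lem:blocks}
One has $X_g\cong\GL_n\times^LF_g$. In particular $X_g$ is normal and Cohen--Macaulay.

Moreover, let $R$ be a finite local $k$-algebra, and let $x\in\Mat_n(R)$ be block diagonal with reduction in $F_g(k)$. Then $x\in X_g(R)$ if and only if $x\in F_g(R)$.
\end{lemma}

\begin{proof}
Let $e_a\in k[t]$ represent the primitive idempotents of $k[t]/\prod_a(t-a)^{n_a}$. We view $\GL_n/L$ as the scheme of complete systems of orthogonal projectors of ranks $n_a$. Then $x\mapsto(e_a(x))_a$ is an equivariant morphism $X_g\to\GL_n/L$. Hence $X_g\cong\GL_n\times^LF$, where $F$ is the fiber over the base point. The scheme $F$ is reduced because $X_g$ is, and it has the same $k$-points as $F_g$. So $F=F_g$, and Theorem \ref{thm:known} applies.

For $x$ as in the last assertion, $e_a(x)$ and the projector onto the $a$-th block are commuting idempotents with nilpotent difference. They are therefore equal. If $x\in X_g(R)$, this means that $x\in F(R)$.
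\end{proof}

\section{Infinitesimal translations by scalar matrices}\label{sec:scalar}

Put $R_m=k[c]/(c^m)$, and let $\nu\le\lambda$ be partitions of $n\ge1$. The preimage of $N_\lambda$ under the map $\mathbf A^1\to\Mat_n$, $c\mapsto x_\nu+c$, is supported at the origin. It therefore equals $\Spec R_m$ for a unique integer
\[
m=m(\lambda,\nu)\ge1 .
\]
The aim of this section is the following result.

\begin{proposition}\label{prop:key}
Let $q$ be a power of $p$ that divides every part of $\lambda$. Then $m(\lambda,\nu)\ge q$, with equality if and only if $(\lambda,\nu)$ is $q$-tight.
\end{proposition}

Both $x_\nu+c$ and $x_f$, with $f_i=(t-c)^{\nu_i}$, describe multiplication by $t$ on $\bigoplus_iR_m[t]/(f_i)$. So they are conjugate over every $R_m$. We use this throughout.

\subsection{First bounds}

\begin{lemma}\label{lem:easy}
In the situation of Proposition \ref{prop:key} one has $m(\lambda,\nu)\ge q$. Equality holds if $(\lambda,\nu)$ is $q$-tight.
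\end{lemma}

\begin{proof}
Over $R_q$ we have $(t-c)^{\lambda_i}=t^{\lambda_i}$, so $x_\lambda+c$ is conjugate to $x_\lambda$. By Lemma \ref{lem:stab} for $Z=\Ga$, translation by $c$ preserves $N_\lambda\otimes R_q$. This proves the inequality.

Now let $j$ satisfy \eqref{eq:tight}. Write $\ell_j(\lambda)=qs$ and $\ell_j(\nu)=qs+b$, so that $p\nmid s$ and $0\le b<q$. Suppose that $x_\nu+c\in N_\lambda(R_{q+1})$. By Lemma \ref{lem:companion} for $S=\{1,\dots,j\}$, the polynomial
\[
(t-c)^{qs+b}=(t^q-c^q)^s(t-c)^b\in R_{q+1}[t]
\]
is divisible by $t^{qs}$. But its coefficient of $t^{q(s-1)+b}$ is $-sc^q\ne0$, and $q(s-1)+b<qs$. This is a contradiction.
\end{proof}

\subsection{Lifting points to characteristic zero}

\begin{lemma}\label{lem:lift}
Let $\nu\le\kappa$ be partitions of $n$, let $q$ be a power of $p$, and let $0\le j_0\le n$. Assume that
\begin{enumerate}
\item $pq$ divides $n$ and $\ell_{j_0}(\kappa)$, and
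\item for every non-empty $S\subset\{1,\dots,n\}$ with $S\ne\{1,\dots,j_0\}$ and $\ell_{|S|}(\kappa)>0$ one has
\[
\sum_{i\notin S}\nu_i\ge\ell_{|S|}(\kappa)+q .
\]
\end{enumerate}
Then $x_\nu+c\in N_\kappa(R_{q+1})$.
\end{lemma}

\begin{proof}
Put $\ell=\ell_{j_0}(\kappa)$ and $b=\ell_{j_0}(\nu)-\ell\ge0$. Let $A$ be the ring that represents tuples of monic polynomials $v,f_1,\dots,f_n$ of degrees $b,\nu_1,\dots,\nu_n$ with
\begin{equation}\label{eq:factor}
v\prod_{i\le j_0}f_i=t^{n-\ell},\qquad\prod_{i>j_0}f_i=t^\ell v .
\end{equation}
Multiplication of monic polynomials of given degrees is a finite flat morphism of affine spaces over $\Z$. Applying this to the first equation and then to the second shows that $A$ is flat over $\Z$.

We grade $A$ so that $v$ and the $f_i$ are homogeneous when $t$ has degree one. The truncation
\[
\bar A=A/A_{>q}
\]
is a direct summand of $A$ as an abelian group. So it has no $\Z$-torsion.

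We claim that $x_f\in\mathcal T_\kappa(\bar A)$, and we check the condition of Lemma \ref{lem:companion}. For $S=\emptyset$ and $S=\{1,\dots,j_0\}$ it follows from \eqref{eq:factor}. If $\ell_{|S|}(\kappa)=0$ there is nothing to check. For any other $S$ and any $i<\ell_{|S|}(\kappa)$, the coefficient of $t^i$ in $f_S$ is homogeneous of degree $\deg(f_S)-i$. By (2) this degree exceeds $q$, so the coefficient vanishes in $\bar A$. The claim follows.

By Theorem \ref{thm:weyman}, every element of the ideal of $\mathcal N_\kappa$ vanishes on $x_f$ in $\bar A\otimes\Q$. As $\bar A$ is torsion-free, we get $x_f\in\mathcal N_\kappa(\bar A)$.

Since $pq\ge q+1$, we have $(t-c)^{pq}=t^{pq}$ in $R_{q+1}[t]$. By (1), the polynomials $v=(t-c)^b$ and $f_i=(t-c)^{\nu_i}$ therefore satisfy \eqref{eq:factor}. The resulting homomorphism $A\to R_{q+1}$ is graded for $\deg(c)=1$, so it factors through $\bar A$. It sends $x_f$ to a conjugate of $x_\nu+c$. We conclude by Lemma \ref{lem:flat}.
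\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By Lemma \ref{lem:easy} it remains to show that $x_\nu+c\in N_\lambda(R_{q+1})$ if $(\lambda,\nu)$ is not $q$-tight. Let $\mathcal K$ be the set of partitions provided by Lemma \ref{lem:comb}. By \eqref{eq:meet}, a partition is dominated by $\lambda$ if and only if it is dominated by every $\kappa\in\mathcal K$. Intersections of nilpotent orbit closures are reduced, so
\[
N_\lambda=\bigcap_{\kappa\in\mathcal K}N_\kappa
\]
as schemes. Let $\kappa\in\mathcal K$. If $pq$ divides every part of $\kappa$, then $m(\kappa,\nu)\ge pq\ge q+1$ by Lemma \ref{lem:easy}. Otherwise Lemma \ref{lem:lift} applies. In both cases $x_\nu+c\in N_\kappa(R_{q+1})$.
\end{proof}

\section{A normality criterion for groups of type $A$}\label{sec:crit}

\subsection{The main theorem}
Every semisimple group whose simple factors are of type $A$ has the form
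\[
G=\widetilde G/Z,\qquad\widetilde G=\prod_{i=1}^s\SL_{n_i},\qquad Z\subset\prod_{i=1}^s\mu_{n_i}\subset\Gm^s .
\]
Let $\pi\colon\widetilde G\to G$ be the quotient map. For $g=(g_i)\in\widetilde G(k)$ put $X_g=\prod_iX_{g_i}$ and $Y_g=\pi(X_g)$. Let $h=(h_i)\in X_g(k)$. We set $q_i=q(g_i)$ and
\[
q_i'=\begin{cases}
q_i&\text{if $(\lambda^a(g_i),\lambda^a(h_i))$ is $q_i$-tight for some eigenvalue $a$ of $g_i$,}\\
pq_i&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:main}
The variety $Y_g$ is normal at $\pi(h)$ if and only if both of the following hold:
\begin{enumerate}
\item If $\zeta\in Z(k)$ and $\zeta h\in X_g$, then $\zeta g$ is conjugate to $g$.
\item One has $Z\cap\prod_i\mu_{q_i}=Z\cap\prod_i\mu_{q_i'}$ as subgroup schemes of $\Gm^s$.
\end{enumerate}
\end{theorem}

For $s=1$ and $Z=\mu_d$, condition (2) says that $q_1'=q_1$ or $pq_1\nmid d$. This gives Theorem \ref{thm:A}.

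\begin{proof}
The variety $X=X_g$ is normal by Lemma \ref{lem:blocks}. By Proposition \ref{prop:quot} we must decide when $Z_{X,h}=Z_X$. Both schemes are finite and stable under translation by $Z_X$. So they agree if and only if they have the same $k$-points and the same connected component at $1$.

For $\zeta\in Z(k)$, the classes of $g$ and $\zeta g$ have the same dimension. Hence $\zeta\in Z_X(k)$ if and only if $\zeta g$ is conjugate to $g$. Equality on $k$-points is therefore condition (1).

We turn to the components at $1$. After conjugating $h$, we may assume that $h_i$ is block diagonal with blocks $a+x_{\lambda^a(h_i)}$. Let $R$ be a finite local $k$-algebra and $z\in1+\mathfrak m_R$. For $a\in k^\times$ we have
\[
z(a+x_\nu)=a+z\bigl(x_\nu+a(1-z^{-1})\bigr).
\]
Since $N_\lambda$ is a cone, this lies in $a+N_\lambda(R)$ if and only if $(z-1)^{m(\lambda,\nu)}=0$. By Lemma \ref{lem:blocks}, it follows that $zh_i\in X_{g_i}(R)$ if and only if $(z-1)^{m_i}=0$, where
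\[
m_i=\min_a\,m\bigl(\lambda^a(g_i),\lambda^a(h_i)\bigr).
\]
By Proposition \ref{prop:key} we have $m_i\ge q_i$, with equality if and only if $q_i'=q_i$. For $h=g$ equality holds. Indeed, by the maximality of $q_i$, some $\ell_j(\lambda^a(g_i))$ is not divisible by $pq_i$.

Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{Z,1}$, and let $y_i=z_i-1\in\mathfrak m$, where $z_i$ is the $i$-th coordinate. We have shown that $Z_X$ and $Z_{X,h}$ are defined in $\mathcal O_{Z,1}$ by the ideals
\[
I=(y_1^{q_1},\dots,y_s^{q_s})\qquad\text{and}\qquad I'=(y_1^{m_1},\dots,y_s^{m_s}).
\]
If $m_i>q_i$, then $y_i^{m_i}\in\mathfrak mI$. By Nakayama's lemma, $I'=I$ if and only if $I$ is generated by those $y_i^{q_i}$ with $m_i=q_i$. This condition does not change when each $m_i$ is replaced by $q_i'$. It is thus equivalent to (2).
\end{proof}

\begin{remark}
In a connected reductive group, every conjugacy class is a central translate of a conjugacy class of the derived group. So Theorem \ref{thm:main} covers all connected reductive groups whose simple factors are of type $A$.
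\end{remark}

\subsection{Adjoint orbits}

\begin{proposition}\label{prop:lie}
Let $g\in\Mat_n(k)$ and $h\in X_g(k)$. The closure of the adjoint orbit of the image of $g$ in $\mathfrak{pgl}_n$ is normal at the image of $h$ if and only if both of the following hold:
\begin{enumerate}
\item If $c\in k$ and $h+c\in X_g$, then $g+c$ is conjugate to $g$.
\item The pair $(\lambda^a(g),\lambda^a(h))$ is $q(g)$-tight for some eigenvalue $a$ of $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:quot} with $Z=\Ga$ and $X=X_g$. As before, (1) says that $Z_{X,h}$ and $Z_X$ have the same $k$-points. By Lemma \ref{lem:blocks} and Proposition \ref{prop:key}, their components at $0$ have lengths $\min_am(\lambda^a(g),\lambda^a(h))$ and $q(g)$. These agree if and only if (2) holds.
\end{proof}

\section{The classification for almost simple groups of type $A$}\label{sec:class}

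We return to $G=\SL_n/\mu_d$.

\begin{theorem}\label{thm:class}
Let $g\in\SL_n(k)$ and $q=q(g)$. Then $Y_g$ is normal if and only if both of the following hold:
\begin{enumerate}
\item If $\zeta\in\mu_d(k)$ and $\zeta g$ has the same characteristic polynomial as $g$, then $\zeta g$ is conjugate to $g$.
\item Either $pq\nmid d$, or some eigenvalue of $g$ has multiplicity not divisible by $pq$, or all Jordan blocks for some eigenvalue of $g$ have size $q$.
\end{enumerate}
Moreover, $Y_g$ is normal if and only if it is Cohen--Macaulay.
\end{theorem}

\begin{proof}
The non-normal locus is closed and stable under conjugation. The closure of every class in $X_g$ contains the semisimple part $g_s$ of $g$. So $Y_g$ is normal if and only if it is normal at $\pi(g_s)$, and we apply Theorem \ref{thm:A} with $h=g_s$. Its first condition becomes (1).

For the second condition, let $\lambda=\lambda^a(g)$ be a partition of $n_a$, and let $\nu=(1,\dots,1)$. For $j=0$, condition \eqref{eq:tight} says that $pq\nmid n_a$. Suppose that \eqref{eq:tight} holds for some $j\ge1$. Then $\ell_j(\lambda)\ne0$, and hence
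\[
q>\ell_j(\nu)-\ell_j(\lambda)=\sum_{i\le j}(\lambda_i-1)\ge\lambda_1-1 .
\]
This forces $\lambda=(q,\dots,q)$. Conversely, if $\lambda=(q,\dots,q)$ and $pq\mid n_a$, then \eqref{eq:tight} holds for $j=1$. This gives (2).

If $Y_g$ is normal, then $X_g\to Y_g$ is finite and faithfully flat by Proposition \ref{prop:quot}. So $Y_g$ is Cohen--Macaulay by Lemma \ref{lem:blocks}. For the converse, recall that conjugacy classes of matrices have even dimension. The complement of the smooth open class in $Y_g$ thus has codimension at least two, and Serre's criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $g$ be unipotent of type $\lambda$, and put $X=X_g\cong N_\lambda$. Condition (1) of Theorem \ref{thm:class} is automatic. Since $d\mid n$, condition (2) says that $pq\nmid d$ or $\lambda=(q,\dots,q)$. This gives the list and the assertions on the Cohen--Macaulay property.

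If $Y$ is normal, then $k[Y]=k[X]^{Z_X}$. This is a direct summand of $k[X]$ as a $k[Y]$-module, because $Z_X$ is diagonalizable. So $Y$ is Frobenius split by Theorem \ref{thm:known}. If $Y$ is not normal, then its normalization $X/Z_X\to Y$ is bijective but not an isomorphism. Hence $Y$ is not weakly normal, and so it is not Frobenius split \cite[Proposition 1.2.5]{BK}.
\end{proof}

By Proposition \ref{prop:lie} and the same computation, the nilpotent orbits in $\mathfrak{pgl}_n$ with normal closure are given by the list of Theorem \ref{thm:B} with $d=n$.

\begin{example}
Let $p=2$ and $G=\PGL_8$. The unipotent classes with normal closure have types $(8)$, $(4,4)$, $(2,2,2,2)$ and $(1,\dots,1)$. For $\lambda=(6,2)$ we have $q=2$, and \eqref{eq:tight} holds exactly when $j=1$ and $\nu_1\ge5$. So the non-normal locus is the closure of the class of type $(4,4)$, which has codimension four. In $\SL_8/\mu_2$ the closure of the class of type $(6,2)$ is normal.
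\end{example}

\section{Towards a classification in other types}\label{sec:other}

Let $G$ be semisimple and almost simple. Let $\pi\colon\widetilde G\to G$ be its simply connected cover, with kernel $Z$. Then $Z$ is diagonalizable of order $\#\pi_1(G)$. In particular $\Lie(Z)\ne0$ if and only if $p\mid\#\pi_1(G)$. The following lemma is analogous to the tangent space computation for quasi-minuscule Schubert varieties in \cite[Section 6]{HLR}.

\begin{lemma}\label{lem:tangent}
Let $X\ne\{1\}$ be the closure of a unipotent class in $\widetilde G$. In type $C_n$ with $n\ge3$ odd, assume that $X$ contains the long root elements. Then the tangent space $T_1X$ contains the Lie algebra $\mathfrak z$ of the center of $\widetilde G$.
\end{lemma}

\begin{proof}
The space $V=T_1X$ is a $\widetilde G$-submodule of $\Lie(\widetilde G)$, hence an ideal. Let $T$ be a maximal torus. If $T$ acted trivially on $V$, it would act trivially on the completed local ring of $X$ at $1$, and hence on $X$. This would give $X\subset T$, which is impossible. So $V$ contains a root vector $e_\alpha$.

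It follows that $V$ contains $e_\beta$ and $[e_\beta,e_{-\beta}]=\pm\beta^\vee$ for all roots $\beta$ of the same length as $\alpha$. Here we identify $\Lie(T)$ with $Q^\vee\otimes k$, where $Q^\vee$ is the coroot lattice. In the simply laced case we get $V\supset\Lie(T)\supset\mathfrak z$.

In the other cases $\mathfrak z\ne0$ only for $p=2$ and types $B_n$ and $C_n$. Suppose that $\alpha$ is long. Then there is a short root $\beta$ such that $\alpha+\beta$ is a short root and $\alpha-\beta$ is not a root, so $[e_\beta,e_\alpha]=\pm e_{\alpha+\beta}$. Thus $V$ contains root vectors of both lengths, and again $V\supset\Lie(T)$. This covers type $C_n$ with $n$ odd, where $X$ contains a long root subgroup.

Finally suppose that $\alpha$ is short. We use the coordinates of \cite{Bou}. In type $B_n$ the line $\mathfrak z$ is spanned by the image of $2\varepsilon_1\in Q^\vee$, which is the coroot of a short root. In type $C_n$ it is spanned by the image of $\varepsilon_1+\dots+\varepsilon_n$. For even $n$ this is the sum of the coroots $\varepsilon_{2i-1}+\varepsilon_{2i}$ of short roots.
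\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\tilde u\in\widetilde G(k)$ be the unipotent lift of $u$. Let $C$ be its class and $X$ the closure of $C$. The map $X\to Y$ is finite and bijective, so $Z_X$ is infinitesimal. We first show that $Z_X$ is trivial.

The preimage $\widetilde L$ of $L$ is the centralizer of a torus $S$. The scheme $C\cap\widetilde L=C^S$ is smooth, being the fixed locus of a torus on a smooth variety \cite[Proposition A.8.10]{CGP}. Its $k$-points are unipotent, so it is a subscheme of $\widetilde L^{\der}$. The infinitesimal scheme $Z_X\tilde u$ lies in $X\cap\widetilde L$ and is supported at $\tilde u$. So it lies in the open subscheme $C\cap\widetilde L$, and therefore
\[
Z_X\subset Z\cap\widetilde L^{\der}.
\]
The group $\widetilde L^{\der}$ is simply connected, so the right hand side has order $\#\pi_1(L^{\der})$. This is prime to $p$, and hence $Z_X=1$.

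The fiber of $X\to Y$ over $u$ thus has length one, so $X\to Y$ is birational. Its fiber over $1$ is $Z\cap X$. By Lemma \ref{lem:tangent} this fiber has tangent space $\Lie(Z)\ne0$. So the finite birational bijection $X\to Y$ is not an isomorphism over $1$, and $Y$ is not weakly normal there.
\end{proof}

\begin{corollary}
Assume that $G$ has rank at least two and that $p\mid\#\pi_1(G)$. Then the closure of the class of long root elements is not normal.
\end{corollary}

\begin{proof}
Let $L$ be the Levi subgroup with roots $\pm\alpha$, for a long simple root $\alpha$. There is a root $\beta$ with $\langle\beta,\alpha^\vee\rangle=-1$. So $\alpha^\vee$ is a primitive cocharacter, and $L^{\der}\cong\SL_2$.
\end{proof}

\begin{example}
We number the simple roots as in \cite{Bou}. Let $G$ be adjoint of type $E_6$, and let $p=3$. A standard Levi subgroup $L$ satisfies $3\mid\#\pi_1(L^{\der})$ if and only if its simple roots include $\alpha_1,\alpha_3,\alpha_5,\alpha_6$. So a non-trivial unipotent class with normal closure can only meet Levi subgroups of type $2A_2$, $2A_2+A_1$, $A_5$ or $E_6$. For $G$ adjoint of type $E_7$ and $p=2$, the corresponding simple roots are $\alpha_2,\alpha_5,\alpha_7$.
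\end{example}

\begin{remark}
The condition of Theorem \ref{thm:C} does not detect all non-normal closures. For $p=2$, the class of type $(6,2)$ in $\PGL_8$ has non-normal closure, although $\#\pi_1(L^{\der})$ is even for every Levi subgroup $L$ that it meets.
\end{remark}

\appendix

\section{Combinatorics of the dominance order}\label{app}

We prove the lemma used for Proposition \ref{prop:key}. The idea is to write the convex function $j\mapsto\ell_j(\lambda)$ as the maximum of its supporting lines.

\begin{lemma}\label{lem:comb}
Let $\nu\le\lambda$ be partitions of $n$, and let $q$ be a power of $p$ that divides every part of $\lambda$. Assume that $(\lambda,\nu)$ is not $q$-tight. Then there is a set $\mathcal K$ of partitions of $n$ such that
\begin{equation}\label{eq:meet}
\ell_j(\lambda)=\max_{\kappa\in\mathcal K}\ell_j(\kappa)\qquad\text{for all }j\ge0,
\end{equation}
and such that each $\kappa\in\mathcal K$ has one of the following properties:
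\begin{enumerate}
\item[(a)] The integer $pq$ divides every part of $\kappa$.
\item[(b)] The hypotheses of Lemma \ref{lem:lift} hold for some $j_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since \eqref{eq:tight} fails for $j=0$, we have $pq\mid n$. For each non-zero part $e$ of $\lambda$ put
\[
r=\sum_i\max(\lambda_i-e,0),\qquad\varphi(j)=n-r-ej .
\]
All values of $\varphi$ are divisible by $q$. We have $\varphi(j)\le\ell_j(\lambda)$ for all $j\ge0$, with equality if $j\ge1$ and $\lambda_j=e$. Let $\kappa=(r+e,e,\dots,e,e')$, with $0\le e'<e$, be the partition of $n$ determined by
\[
\ell_j(\kappa)=\max(\varphi(j),0)\qquad\text{for }j\ge1 .
\]
The set $\mathcal K$ of these partitions, for varying $e$, satisfies \eqref{eq:meet}.

Fix $e$, and put $\gamma(j)=\ell_j(\nu)-\varphi(j)\ge0$. For $j\ge1$ we have
\begin{equation}\label{eq:convex}
\gamma(j-1)-2\gamma(j)+\gamma(j+1)=\nu_j-\nu_{j+1}\ge0 .
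\end{equation}
So $J=\{j\ge0:\gamma(j)<q\}$ is an interval. For $j\in J$ we have
\[
\varphi(j)\le\ell_j(\kappa)\le\ell_j(\lambda)\le\ell_j(\nu)<\varphi(j)+q .
\]
The first three terms are divisible by $q$, so they are equal. In particular $\varphi(j)\ge0$ and $j\le n$. As \eqref{eq:tight} fails for $j$, their common value is divisible by $pq$.

If $J$ has at least two elements, then $pq$ divides two consecutive values of $\varphi$. It then divides $e$ and $n-r$, and hence also $r$. This gives (a).

Otherwise let $j_0$ be the unique element of $J$, or $j_0=0$ if $J$ is empty. Then $pq\mid\ell_{j_0}(\kappa)$. Let $S\ne\{1,\dots,j_0\}$ have $j\ge1$ elements, with $\ell_j(\kappa)>0$. Then $\ell_j(\kappa)=\varphi(j)$. If $j\notin J$, we get
\[
\sum_{i\notin S}\nu_i\ge\ell_j(\nu)\ge\varphi(j)+q .
\]
If $j\in J$, then $j=j_0$, and $S$ contains an index greater than $j$. Using \eqref{eq:convex} and $j\pm1\notin J$, we get
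\[
\sum_{i\notin S}\nu_i\ge\ell_j(\nu)+\nu_j-\nu_{j+1}=\varphi(j)+\gamma(j-1)+\gamma(j+1)-\gamma(j)>\varphi(j)+q .
\]
This proves (b).
\end{proof}

\end{document}
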